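\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{innercustomth}{Theorem}
\newenvironment{customth}[1]
  {\renewcommand\theinnercustomth{#1}\innercustomth}
  {\endinnercustomth}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}

\title[Summands of sums of torsion-free modules]{Direct Summands of Direct Sums of Finitely Generated Torsion-free Modules}
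\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be the class of direct sums of finitely generated torsion-free modules over a commutative domain $R$. We determine all domains of Krull dimension one for which $\cF$ is closed under direct summands. They are those in which each maximal ideal lies under a single maximal ideal of the integral closure, and at most one localization has a finitely generated ideal that needs three generators. Neither a chain condition nor finite character is assumed.

For a local domain of any dimension, we prove that $\cF$ is closed under direct summands exactly when the indecomposable finitely generated torsion-free modules have local endomorphism rings. A local-global criterion follows for all $h$-local domains and all noetherian domains. An example of dimension two shows that this criterion is false for general domains.
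\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative domain with field of fractions $Q$ and integral closure $\Rb$. By a \emph{lattice} we mean a finitely generated torsion-free $R$-module, and $\cF=\cF_R$ stands for the class of arbitrary direct sums of lattices. The problem considered here is to decide when $\cF$ is closed under direct summands. For noetherian $R$, this asks when all torsion-free pure projective modules are direct sums of finitely generated modules.

The problem comes from the theory of infinite rank representations of orders, developed by Butler, Campbell and Kov\'acs \cite{BCK} and by Rump \cite{Rump}. P\v r\'\i hoda \cite{P3} took it up for noetherian domains of dimension one with module-finite normalization. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} then studied one-dimensional domains without chain conditions.

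For a local domain of dimension one, \cite[Theorem~A]{AHP} says that $\cF$ is closed under direct summands if and only if the indecomposable lattices have local endomorphism rings. If the ring is also noetherian, this happens if and only if $\Rb$ is local. A description of the non-noetherian rings with this property is left open in \cite[\S3]{AHP}. Our first theorem removes the dimension hypothesis from the first equivalence and the noetherian hypothesis from the second. We say that a domain has the \emph{two-generator property} if each of its finitely generated ideals can be generated by two elements.

\begin{customth}{A}\label{A} \emph{(Theorem~\ref{localth}, Propositions~\ref{hensel} and~\ref{twogen})}
Let $R$ be a local domain of any Krull dimension. Then $\cF$ is closed under direct summands if and only if every indecomposable lattice has local endomorphism ring.

These conditions imply that $\Rb$ is local. They are equivalent to $\Rb$ being local if $R$ has Krull dimension $1$, or if $R$ has the two-generator property.
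\end{customth}

The global result of \cite{AHP} concerns domains of dimension one that have finite character, that is, in which a non-zero element lies in only finitely many maximal ideals. By \cite[Theorem~B]{AHP}, if $\cF_R$ is closed under direct summands then so is $\cF_{R_\fm}$ for each maximal ideal $\fm$, and all but at most one of the rings $R_\fm$ have the two-generator property. The converse is proved there in three cases: $R$ integrally closed, $R$ semilocal noetherian, and $R$ noetherian with module-finite normalization.

The sequel \cite{AHP2} stays within the same class of domains. It characterizes the property that $\Add(M)\subseteq\cF$ for every lattice $M$, where $\Add(M)$ consists of the direct summands of direct sums of copies of the single module $M$.

Our main theorem solves the problem for every domain of dimension one, in terms of the ring alone.

\begin{customth}{B}\label{B} \emph{(Corollary~\ref{dimone})}
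For a domain $R$ of Krull dimension $1$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $\cF$ is closed under direct summands;
\item[(b)] $\Add(M)\subseteq \cF$ for every lattice $M$;
\item[(c)] exactly one maximal ideal of $\Rb$ lies over each maximal ideal of $R$, and there is at most one maximal ideal $\fm$ such that $R_\fm$ fails to have the two-generator property.
\end{itemize}
\end{customth}

One ingredient is that lattices over a local domain with the two-generator property are direct sums of lattices of rank one. In the noetherian case this is due to Bass \cite{Bass} and Rush \cite{Rush}. The general case is recorded as open in the introduction of \cite{AHP}, and we prove it in Proposition~\ref{twogen}.

The passage between local and global does not need dimension one. It works for the \emph{neat} domains of McGovern \cite{McG}, see Definition~\ref{neatdef}. This class contains all domains of dimension one. It also contains all $h$-local domains, which are the domains whose proper quotients are finite products of local rings.

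\begin{customth}{C}\label{C} \emph{(Theorems~\ref{global} and~\ref{noeth})}
Let $R$ be a domain, of any Krull dimension, that is either neat or noetherian. Then $\cF_R$ is closed under direct summands if and only if
\begin{itemize}
\item[(1)] for every maximal ideal $\fm$, the indecomposable $R_\fm$-lattices have local endomorphism rings; equivalently, $\cF_{R_\fm}$ is closed under direct summands; and
\item[(2)] there is at most one maximal ideal $\fm$ such that $R_\fm$ fails to have the two-generator property.
\end{itemize}
\end{customth}

Some hypothesis on $R$ is needed. Example~\ref{counter} is a domain of dimension two that satisfies (1), (2) and condition (c) of Theorem~\ref{B}, although $\cF$ is not closed under direct summands. We do not have a criterion for domains that are neither neat nor noetherian, nor an ideal-theoretic form of (1) valid in all dimensions.

The paper is organized as follows. Section~\ref{s:endo} collects facts on endomorphism rings, and shows how to modify a lattice so that its endomorphism ring becomes local. In Section~\ref{s:lifting} we construct the infinitely generated direct summands from which all our necessary conditions are derived. Theorem~\ref{A} is proved in Section~\ref{s:local}.

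Section~\ref{s:patch} contains the main tool for sufficiency. Local direct summands of equal rank are joined by a polynomial family of idempotents, and a suitable member of the family is a global direct summand. This takes the place of the package deal theorems and genus arguments of \cite{AHP}. The global results are proved in Sections~\ref{s:global} and~\ref{s:noeth}, and Section~\ref{s:examples} is devoted to examples.

\bigskip

All domains are commutative, and $R$ is assumed not to be a field. A torsion-free module $M$ is viewed inside $M_Q=M\otimes_RQ$, and homomorphisms are identified with their $Q$-linear extensions. The Jacobson radical of a ring $S$ is denoted by $J(S)$.

\section{Endomorphism rings of lattices}\label{s:endo}

Every lattice $M$ contains a free submodule $F$ such that $dM\subseteq F$ for some non-zero $d\in R$. Recall also that a non-zero ring is local if and only if, for each element $f$, one of $f$ and $1-f$ is invertible. The following facts are standard, cf.\ \cite[\S2]{AHP}.

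\begin{Lemma}\label{basic}
Let $M$ and $N$ be non-zero lattices, and let $S=\End_R(M)$.
\begin{itemize}
\item[(i)] For a prime ideal $\fp$, $\Hom_R(M,N)_\fp=\Hom_{R_\fp}(M_\fp,N_\fp)$. Every $R_\fp$-lattice is the localization of an $R$-lattice.
\item[(ii)] Every $f\in S$ is integral over $R$, and its characteristic polynomial on $M_Q$ has coefficients in $\Rb$. If $f$ is invertible on $M_Q$ and $f^{-1}$ is integral over $R$, then $f^{-1}\in R[f]$. In particular, an element of $R[f]$ that is invertible in $S$ is invertible in $R[f]$.
\item[(iii)] If $R$ is local with maximal ideal $\fm$, then $\fm S\subseteq J(S)$.
\item[(iv)] If $\End_R(N)$ is local and $N$ is not isomorphic to a direct summand of $M$, then the endomorphisms of $M$ that factor through $N$ lie in $J(S)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), clear denominators. In (ii), the determinant trick shows that $f$, and hence each of its eigenvalues, is integral over $R$. A monic equation of degree $r$ for $f^{-1}$, multiplied by $f^{r-1}$, shows that $f^{-1}\in R[f]$.

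If $g\in\fm S$, then $1-g$ is onto by Nakayama's Lemma, and so it is bijective because $M$ has finite rank. This gives (iii). For (iv), take $\alpha\colon M\to N$, $\beta\colon N\to M$ and $\sigma\in S$. Then $\alpha\sigma\beta$ is not invertible, so $1-\alpha\sigma\beta$ is invertible, and therefore so is $1-\sigma\beta\alpha$.
\end{proof}

We write $\cS_R$ for the class of finite direct sums of lattices with local endomorphism ring. We say that a local domain \emph{satisfies} (KS) if all its indecomposable lattices have local endomorphism ring, that is, if all its lattices are in $\cS_R$.

Three classical results will be used; see \cite[Chapter~2]{Fac}.
\begin{itemize}
\item Modules in $\cS_R$ have the exchange property.
\item A direct summand of a direct sum of countably generated modules is again a direct sum of countably generated modules (Kaplansky).
\item A direct summand of a direct sum of countably generated modules $N_i$ with local endomorphism rings is isomorphic to a direct sum of some of the $N_i$ (Crawley--J\'onsson--Warfield).
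\end{itemize}
By the last one, $\cS_R$ is closed under direct summands, and (KS) implies that $\cF$ is closed under direct summands.

\begin{Lemma}\label{uu} \emph{\cite[Theorem~67]{Kap}}
Let $V$ be a local integrally closed domain, and let $u$ be a non-zero element of its field of fractions. If $u$ is a root of a polynomial over $V$ having a unit among its coefficients, then $u\in V$ or $u^{-1}\in V$.
\end{Lemma}

The next lemma exploits the elements to which Lemma~\ref{uu} does not apply. Its proof passes to a pair of vector spaces over two fields, as in the method of artinian pairs \cite[Chapter~3]{LW}.

\begin{Lemma}\label{rigid}
Let $R$ be a local domain with maximal ideal $\fm$, and assume that $\Rb$ is local. Let $u=a/y$, with $a,y\in R$, be such that every polynomial over $R$ vanishing at $u$ has all its coefficients in $\fm$. Then, for every lattice $M$ of rank $n\ge1$, there is a lattice $N$ with local endomorphism ring such that $y^{2n+1}M\subseteq N\subseteq M$.
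\end{Lemma}

\begin{proof}
Let $\kappa=R/\fm$. By hypothesis, $y\in\fm$ and $R[u]/\fm R[u]$ is a polynomial ring over $\kappa$. Choose a valuation ring $V$ of $Q$ dominating $R[u]_{\fm R[u]}$. The class $\bar u$ of $u$ in the residue field $L$ of $V$ is transcendental over $\kappa$.

The $V$-module $VM$ is free, and it has a basis contained in $M$. So we may assume that $R^n\subseteq M\subseteq V^n$. Let $w$ be the column $(u^{n+1},\dots,u^{2n})$, and put
\[N'=R^n+Rw+yM,\qquad N=y^{2n}N'.\]
Then $y^{2n+1}M\subseteq N\subseteq M$, and it remains to see that $\End_R(N')$ is local.

We have $VN'=V^n$, and the image of $N'$ in $L^n$ is $W=\kappa^n+\kappa\bar w$. Thus any $f\in\End_R(N')$ is a matrix over $V$ whose reduction satisfies $\bar fW\subseteq W$. The columns of $\bar f$ lie in $W$, so $\bar f=C+\bar w\lambda$ for a matrix $C$ and a row $\lambda$ over $\kappa$. Moreover,
\[C\bar w+(\lambda\bar w)\bar w=c+\mu\bar w\qquad\text{for some }c\in\kappa^n,\ \mu\in\kappa .\]
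If $\lambda\ne0$, the entries of $(\lambda\bar w)\bar w$ have degree at least $2n+2$ in $\bar u$, while all other entries have degree at most $2n$. Hence $\lambda=0$, and comparing coefficients gives $\bar f=C=\mu I$.

Replacing $f$ by $1-f$ if necessary, assume that $\mu\neq0$. Then $\det f\in\Rb$ is a unit of $V$. The center of $V$ on $\Rb$ lies over $\fm$, so it is the maximal ideal of $\Rb$. Thus $\det f$ is a unit of $\Rb$. By the Cayley--Hamilton Theorem $f^{-1}$ is integral over $\Rb$, hence over $R$. By Lemma~\ref{basic}(ii), $f$ is an automorphism of $N'$.
\end{proof}

\begin{Def}\label{neatdef}
A ring is \emph{clean} if each element is the sum of a unit and an idempotent. A domain $R$ is \emph{neat} if $R/I$ is clean for every non-zero ideal $I$.
\end{Def}

Finite products of local rings and commutative rings of dimension zero are clean. Hence local domains, $h$-local domains and domains of dimension one are neat, cf.\ \cite{McG}. We only need the following property.

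\begin{Lemma}\label{partition}
Let $R$ be a neat domain, let $0\ne d\in R$, and let $s_1+\dots+s_r=1$ in $R$. Then there are elements $c_i\in s_iR$ with the following property. For each maximal ideal $\fm$ containing $d$, there is an index $i$ such that
\[s_i\notin\fm,\qquad c_i-1\in dR_\fm,\qquad c_j\in dR_\fm\ \text{ for }j\ne i.\]
\end{Lemma}

\begin{proof}
In a clean ring, a relation $\sum x_i=1$ yields orthogonal idempotents that are multiples of the $x_i$ and have sum $1$ \cite[Propositions~1.8 and~1.11]{Nic}. Apply this in $R/dR$ and lift the idempotents to $c_i\in s_iR$. In the local ring $R_\fm/dR_\fm$, one of them is $1$ and the others are $0$.
\end{proof}

\section{Lifting idempotents modulo a lattice}\label{s:lifting}

We say that $R$ \emph{satisfies} (Add) if $\Add(M)\subseteq\cF$ for every lattice $M$. This is clearly the case when $\cF$ is closed under direct summands.

For lattices $M$ and $N$, let $[N]$ be the ideal of $\End_R(M)$ formed by the maps that factor through some $N^k$. The next proposition is an explicit instance of the lifting of projective modules modulo a trace ideal \cite{HP}, which was applied to our problem in \cite[\S1]{AHP}. Direct limits of the kind used in the proof go back to Whitehead \cite{Wh}.

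\begin{Prop}\label{telescope}
Assume that $R$ satisfies \emph{(Add)}. Let $M$ and $N$ be lattices, and let $t_0,t_1,\dots$ be endomorphisms of $M$ such that each $t_n-t_{n+1}t_n$ factors through $N$. Then there are $k\ge1$ and an idempotent $\varepsilon\in\End_R(M\oplus N^k)$ whose component $e\colon M\to M$ satisfies
\[e^2\equiv e,\qquad et_0\equiv t_0,\qquad t_ke\equiv e \pmod{[N]}.\]
\end{Prop}

\begin{proof}
Write $t_n-t_{n+1}t_n=\beta_n\alpha_n$ with $\alpha_n\colon M\to N$ and $\beta_n\colon N\to M$. Put $P_n=M\oplus N^n$, and define $f_n\colon P_n\to P_{n+1}$ and $g_n\colon P_{n+2}\to P_{n+1}$ by
\[f_n(x,z)=(t_nx,z,\alpha_nx),\qquad g_n(x,z,z',z'')=(x+\beta_nz',z,z'),\]
where $x\in M$, $z\in N^n$ and $z',z''\in N$. Then $g_nf_{n+1}f_n=f_n$.

Let $Y$ be the direct limit of the system $(P_n,f_n)$, with canonical maps $\iota_n$, and let $Y_n=\iota_n(P_n)$. For fixed $n$, the maps $g_n\cdots g_{j-1}f_j\colon P_j\to P_{n+1}$, $j\ge n$, are compatible with the system. They define $\rho_n\colon Y\to P_{n+1}$ such that $\rho_n\iota_n=f_n$. The endomorphism $\varphi_n=\iota_{n+1}\rho_n$ of $Y$ is the identity on $Y_n$, and its image lies in $Y_{n+1}$. With $\varphi_{-1}=0$, the map
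\[Y\longrightarrow\bigoplus_{n\ge0}P_{n+2},\qquad y\longmapsto\big(\rho_{n+1}(\varphi_n-\varphi_{n-1})y\big)_n\]
is well defined, and it is a section of the map induced by the $\iota_{n+2}$. Hence $Y\in\Add(M\oplus N)\subseteq\cF$.

It follows that $Y_0$ lies in a finitely generated direct summand $A$ of $Y$. Let $\pi\in\End_R(Y)$ be a projection onto $A$, and choose $n$ such that $A\subseteq Y_n$. Put $k=n+1$ and $\varepsilon=\rho_n\pi\iota_{n+1}$. Since $\varphi_n$ is the identity on $A$, $\varepsilon$ is idempotent. Moreover,
\[\varepsilon f_n\cdots f_0=\rho_n\pi\iota_0=\rho_n\iota_0=f_n\cdots f_0 .\]
The image of $\varepsilon$ lies in $\rho_n(Y_n)=f_n(P_n)$, so we also have $g_nf_{n+1}\varepsilon=\varepsilon$.

Taking the component $M\to M$ is multiplicative modulo $[N]$, and $t_n\cdots t_0\equiv t_0$. So these identities give the three congruences.
\end{proof}

\begin{Cor}\label{key}
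Assume that $R$ satisfies \emph{(Add)}, and let $\fm$ be a maximal ideal. Let $M$ and $N$ be lattices with $M_\fm$ indecomposable and $N_\fm\in\cS_{R_\fm}$. If $t\in\End_R(M)$ and $t-t^2$ factors through $N$, then $t$ or $1-t$ is an automorphism of $M_\fm$.
\end{Cor}

\begin{proof}
We may assume that $S=\End_{R_\fm}(M_\fm)$ is not local. Then $[N_\fm]\subseteq J(S)$ by Lemma~\ref{basic}(iv). Apply Proposition~\ref{telescope} with $t_n=t$ for all $n$, and localize at $\fm$. The idempotent $\varepsilon$ gives a decomposition $M_\fm\oplus N_\fm^k=A\oplus B$, where $A$ is its image and $B$ its kernel.

By the exchange property of $N^k_\fm$, we can write $A=A'\oplus A''$ and $B=B'\oplus B''$ with $A'\oplus B'\cong M_\fm$ and $A''\oplus B''\cong N_\fm^k$. One of $A'$ and $B'$ is zero. If $A'=0$, then $e\in J(S)$, so $t\in J(S)$ because $et\equiv t$. If $B'=0$, then $1-e\in J(S)$, so $1-t\in J(S)$ because $te\equiv e$.
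\end{proof}

\begin{Prop}\label{unibranch}
If $R$ satisfies \emph{(Add)}, then exactly one maximal ideal of $\Rb$ lies over each maximal ideal $\fm$ of $R$. Equivalently, $\overline{R_\fm}$ is local.
\end{Prop}

\begin{proof}
Suppose there are two, and take $\theta$ in one of them with $1-\theta$ in the other. The ring $T=R[\theta]$ is a lattice of rank one, and the artinian ring $T/\fm T$ is not local. Let $t\in T$ represent a non-trivial idempotent of $T/\fm T$. Neither $t$ nor $1-t$ is a unit of $T_\fm$.

The subring $N=R+(t-t^2)T$ is a lattice. Each maximal ideal of $N_\fm$ lies under a maximal ideal of $T_\fm$, so it contains $\fm$ and $(t-t^2)T_\fm$. Therefore $N_\fm=\End_{R_\fm}(N_\fm)$ is local. Multiplication by $t-t^2$ on $T$ factors through $N$, which contradicts Corollary~\ref{key}.
\end{proof}

Consider the following condition on a local domain $R$.
\begin{itemize}
\item[(L)] If $M$ is an indecomposable lattice, $t\in\End_R(M)$, and $t-t^2$ factors through a module in $\cS_R$, then $t$ or $1-t$ is invertible.
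\end{itemize}

\begin{Prop}\label{localizes}
If a neat domain $R$ satisfies \emph{(Add)}, then $R_\fm$ satisfies \emph{(L)} for every maximal ideal $\fm$.
\end{Prop}

\begin{proof}
By Lemma~\ref{basic}(i), we may write the data as $t\in\End_{R_\fm}(M_\fm)$ and $t-t^2=\beta\alpha$, with $\alpha\colon M_\fm\to N_\fm$ and $\beta\colon N_\fm\to M_\fm$. Here $M$ and $N$ are $R$-lattices, $M_\fm$ is indecomposable and $N_\fm\in\cS_{R_\fm}$. Choose $s\in1+\fm$ such that $st$, $s\alpha$ and $s\beta$ are defined over $R$. Choose also a free submodule $F\subseteq M$ and $0\ne d\in\fm$ with $dM\subseteq F$.

Lemma~\ref{partition}, applied to $s+(1-s)=1$, gives $c\in sR$ with $1-c\in dR_\fm$. The lattice $N'=F+(1-c)M$ has $N'_\fm=F_\fm$, and multiplication by $1-c$ on $M$ factors through $N'$. Now $\tau=ct\in\End_R(M)$, and
\[\tau-\tau^2=(c\beta)(c\alpha)+(1-c)\tau\]
factors through $N\oplus N'$. By Corollary~\ref{key}, $\tau$ or $1-\tau$ is an automorphism of $M_\fm$. Since $1-c\in\fm$, Lemma~\ref{basic}(iii) gives the same conclusion for $t$.
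\end{proof}

\section{Local domains}\label{s:local}

In dimension one, an endomorphism that is idempotent modulo the radical can be corrected to one that is idempotent modulo $[R]$. This is the starting point of \cite[\S3]{AHP}. In higher dimension the free modules no longer suffice, and we work modulo the whole class $\cS_R$.

\begin{Prop}\label{LKS}
Let $R$ be a local domain such that $\Rb$ is local. If $R$ satisfies \emph{(L)}, then it satisfies \emph{(KS)}.
\end{Prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. For a lattice $M$, consider the ideal
\[\fa(M)=\{r\in R\mid r\,\mathrm{Id}_M\text{ factors through a module in }\cS_R\}.\]
For a prime $\fp$, Lemma~\ref{basic}(i) shows that $\fa(M)\not\subseteq\fp$ if and only if $M_\fp$ is isomorphic to a direct summand of $N_\fp$ for some $N\in\cS_R$.

Suppose that some lattice $M'$ is not in $\cS_R$. Then $\fa(M')\ne R$; let $\fq$ be a prime minimal over it. Some indecomposable direct summand $H$ of $M'_\fq$ is not isomorphic to a direct summand of any $N_\fq$ with $N\in\cS_R$. Put $E=\End_{R_\fq}(H)$, and call \emph{model} any $R$-lattice $M\subseteq H$ with $M_\fq=H$.

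Every model $M$ is indecomposable, and no model has local endomorphism ring. Moreover, $\fq$ is minimal over $\fa(M)$, because $M_\fp$ is a direct summand of $M'_\fp$ for all primes $\fp\subseteq\fq$. We reach a contradiction in four steps.

\medskip\noindent\emph{Step 1. We have $\fq R_\fq\subseteq\Rb$, and $\fq$ is the radical of $\fa(M)$ for each model $M$.}

Let $u=a/y$ with $0\ne a\in\fq$ and $y\in R\setminus\fq$. If $u$ satisfied the hypothesis of Lemma~\ref{rigid}, that lemma would produce a model with local endomorphism ring. So Lemma~\ref{uu} gives $u\in\Rb$ or $u^{-1}\in\Rb$. The second alternative would imply $y\in\fq\Rb\cap R=\fq$. Hence $u\in\Rb$.

Let $\fp$ be a prime not contained in $\fq$, and take $y\in\fp\setminus\fq$. Then $\fq\subseteq y\Rb\cap R\subseteq\fp$. So every prime is comparable with $\fq$, and $\fq$ is the only minimal prime of $\fa(M)$.

\medskip\noindent\emph{Step 2. If $g\in E$ and $z\in J(R_\fq[g])$, then $z$ is a root of a monic polynomial whose other coefficients lie in $\fq R_\fq$. In particular, $z$ is integral over $R$.}

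The commutative ring $R_\fq[g]$ is module-finite over $R_\fq$, so some power of $z$ lies in $\fq R_\fq[g]$. The determinant trick gives the polynomial. Its coefficients are in $\Rb$ by Step~1.

\medskip\noindent\emph{Step 3. The ring $E$ is local.}

Otherwise $B=R_\fq[g]$ is not local for some $g\in E$. Let $t\in B$ represent a non-trivial idempotent of $B/J(B)$, and put $z=t-t^2$. By Step~2, $z$ is integral over $R$, and hence so is $t$. Therefore, if $M$ is a model, then $N=R[t]M$ is a model with $t\in\End_R(N)$.

We claim that $z$ is nilpotent modulo $\fa(N)R[t]$. Let $P$ be a prime of $R[t]$ containing $\fa(N)$, and let $P'$ be a prime of $\Rb[t]$ lying over it. By Step~1, $\fq\subseteq P'$. For $a\in\fq$ and $y\in R\setminus\fq$ we have $(a/y)^2=a\cdot(a/y^2)\in\fq\Rb$, so $\fq R_\fq\subseteq P'$. The equation of Step~2 now shows that $z\in P'\cap R[t]=P$, which proves the claim.

Idempotents lift modulo nil ideals, so there is $t'\in R[t]$ such that
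\[t'-t'^2\in\fa(N)R[t]\qquad\text{and}\qquad t'-t\in zR[t]+\fa(N)R[t]\subseteq J(B).\]
By the first relation and (L), $t'$ or $1-t'$ is an automorphism of $N$. It is then a unit of $E$, and so of $B$. This contradicts the second relation and the choice of $t$.

\medskip\noindent\emph{Step 4. Some model has local endomorphism ring.}

If $\fq=\fm$, this is Step~3. Assume that $\fq\ne\fm$, and let $D=R/\fq$, with field of fractions $K$. Let $\Delta$ be the division ring $E/J(E)$. By Lemma~\ref{basic}(iii) and Nakayama's Lemma, $H/J(E)H$ is a non-zero left $\Delta$-vector space of finite dimension over $K$. We identify it with $\Delta^s$. In particular, $\Delta$ has a finite $K$-basis $b_0=1,b_1,\dots,b_r$.

Since $\fm D\neq0$, we can multiply $b_1,\dots,b_r$ by a non-zero element of $D$ so that $O=\bigoplus_{i\geq0} Db_i$ satisfies $b_ib_j\in\fm O$ for all $i,j\ge1$. Then $O$ is a subring of $\Delta$. The ideal $\fm O+\sum_{i\ge1}Db_i$ has quotient $R/\fm$, and its square lies in $\fm O\subseteq J(O)$. So $O$ is local.

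Take a model $M$, and $y\in R\setminus\fq$ such that the image of $yM$ in $\Delta^s$ lies in $O^s$. Adding to $yM$ preimages in $H$ of finitely many generators of $O^s$, we obtain a model $N$ whose image is exactly $O^s$.

Let $f\in\End_R(N)\subseteq E$. Its class $\bar f\in\Delta$ satisfies $\bar fO^s\subseteq O^s$, so $\bar f\in O$. Replacing $f$ by $1-f$ if necessary, assume that $\bar f$ is a unit of $O$. Then $f$ has an inverse $g\in E$, and $\bar g\in O$ is integral over $R$. So there is a monic polynomial $p$ over $R$ such that
\[p(g)\in J(E)\cap R_\fq[g]\subseteq J(R_\fq[g]),\]
where the inclusion follows from Lemma~\ref{basic}(ii). By Step~2, $p(g)$ is integral over $R$, and hence so is $g$. Thus $g\in R[f]\subseteq\End_R(N)$. This shows that $\End_R(N)$ is local, which is the desired contradiction.
\end{proof}

\begin{Th}\label{localth}
For a local domain $R$, the following statements are equivalent:
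\begin{itemize}
\item[(i)] $\cF$ is closed under direct summands;
\item[(ii)] $R$ satisfies \emph{(Add)};
\item[(iii)] $R$ satisfies \emph{(KS)}.
\end{itemize}
They imply that $\Rb$ is local.
\end{Th}

\begin{proof}
We have already noted that (iii)$\Rightarrow$(i)$\Rightarrow$(ii). If (ii) holds, then $\Rb$ is local by Proposition~\ref{unibranch}, and (L) holds by Proposition~\ref{localizes}. Proposition~\ref{LKS} gives (iii).
\end{proof}

We turn to the two cases in which it is enough that $\Rb$ be local. For the first one we use the henselization $R^h$. The following facts hold without chain conditions \cite[\S\S18.5, 18.6]{EGA}.
\begin{itemize}
\item $R^h$ is a faithfully flat filtered colimit of \'etale $R$-algebras.
\item Module-finite commutative $R^h$-algebras are products of local rings.
\item $R^h/IR^h=R/I$ whenever $R/I$ has dimension zero.
\item If $R$ is a domain and $\Rb$ is local, then $R^h$ is a domain.
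\end{itemize}
Descending decompositions from a completion or a henselization is a familiar technique over noetherian rings, cf.\ \cite[Chapter~2]{LW}.

\begin{Prop}\label{hensel}
Let $R$ be a local domain of Krull dimension $1$. If $\Rb$ is local, then $R$ satisfies \emph{(KS)}.
\end{Prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. The domain $Q'=Q\otimes_RR^h$ is algebraic over $Q$, so it is a field. Since $R$ has dimension one, $R^h=R+xR^h$ for every non-zero $x\in R$.

Let $M$ be a lattice of rank $n\geq1$ such that $S=\End_R(M)$ is not local. We show that $M$ decomposes. We may assume that $R^n\subseteq M\subseteq d^{-1}R^n$ with $0\neq d\in R$. Then $S'=S\otimes_RR^h$ is a subring of $M_n(Q')$ containing $dM_n(R^h)$, and $S'\cap M_n(Q)=S$ by faithful flatness.

For some $f\in S$ the ring $B=R[f]$ is not local. Then $B\otimes_RR^h$ is not local either, as its quotient modulo $\fm$ is $B/\fm B$. Hence $S'$ contains an idempotent $\varepsilon\ne0,1$. Write $\varepsilon=u\varepsilon_0u^{-1}$, where $\varepsilon_0$ is a diagonal matrix of zeros and ones and $u\in GL_n(Q')$. After scaling, $u$ and $cu^{-1}$ lie in $M_n(R^h)$ for some non-zero $c\in\fm$.

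Choose $v\in M_n(R)$ with $v-u\in c^2dM_n(R^h)$. Then $w=vu^{-1}$ lies in $1+cdM_n(R^h)$. So $w$ is invertible, its inverse lies in the same set, and both belong to $S'$. Therefore
\[v\varepsilon_0v^{-1}=w\varepsilon w^{-1}\in S'\cap M_n(Q)=S\]
is a non-trivial idempotent.
\end{proof}

The properties of $\Rb$ in the first paragraph of the next proof are known, cf.\ \cite{Rush2}; we include the short arguments.

\begin{Prop}\label{twogen}
Let $R$ be a local domain with the two-generator property. Then every lattice is a direct sum of lattices of rank one. If, in addition, $\Rb$ is local, then $R$ satisfies \emph{(KS)}.
\end{Prop}

\begin{proof}
Every lattice of rank one is isomorphic to an ideal, so it is generated by two elements. Thus, for $u\in Q$, one of $1,u,u^2$ is an $R$-linear combination of the other two. By Lemma~\ref{uu}, the localizations of $\Rb$ at its maximal ideals are valuation rings. Every subring of $\Rb$ that is module-finite over $R$ is two-generated, so it has at most two maximal ideals. Hence the same is true of $\Rb$. Call them $P_1$ and $P_2$, allowing $P_1=P_2$.

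Let $M$ be a lattice of rank $n\ge1$. For $i=1,2$, the vector space $\Rb M/P_iM$ has dimension $n$ and is spanned by the image of $M$. A module is never the union of two proper submodules. So we can successively choose $n$ elements of $M$ that are linearly independent in both spaces. By Nakayama's Lemma they form a basis of $\Rb M$. Thus we may assume that $R^n\subseteq M\subseteq\Rb^{\,n}$.

Let $I\subseteq\Rb$ be the $R$-module generated by $1$ and the coordinates of finitely many generators of $M$, so that $M\subseteq I^{\oplus n}$. If $I=R$, then $M$ is free. Otherwise, since $1\notin\fm I$ for the maximal ideal $\fm$ of $R$, we have $I=R+R\theta$ where $\theta$ is one of these coordinates. Say $\theta$ is the first coordinate of $x\in M$.

Write $x=a+\theta b$ with $a,b\in R^n$, $a_1=0$ and $b_1=1$. Both $b$ and $\theta b=x-a$ lie in $M$, so $Ib\subseteq M$. The map $z\mapsto zb$ is a section of the first coordinate $M\to I$. Hence $I$ is isomorphic to a direct summand of $M$, and the first assertion follows by induction on $n$.

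The endomorphism ring of a lattice of rank one lies between $R$ and $\Rb$, so it is local if $\Rb$ is.
\end{proof}

\section{Patching local direct summands}\label{s:patch}

In this section $A$ is a direct summand of a module in $\cF$. We call an endomorphism of $A$ \emph{finite} if its image lies in a finitely generated submodule of $A$, and we denote by $\cE$ the $R$-module of finite endomorphisms. Inside $\End_Q(A_Q)$ we have the localizations $\cE_\fm\subseteq\cE_Q$, and $\cE=\bigcap_\fm\cE_\fm$, where $\fm$ runs over the maximal ideals. Note that the image of an idempotent of $\cE$, or of $\cE_\fm$, is a finitely generated direct summand of $A$, or of $A_\fm$, respectively.

\begin{Lemma}\label{finite}
\begin{itemize}
\item[(i)] Every finite subset of $A$ is fixed pointwise by some element of $\cE$.
\item[(ii)] Every finitely generated direct summand $N$ of $A_\fm$ is the image of an idempotent of $\cE_\fm$.
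\item[(iii)] Let $e_1,\dots,e_r\in\cE_Q$, and let $n$ be an integer smaller than the rank of $A$. Then $A_Q=V\oplus V'$ with $n<\dim V<\infty$, in such a way that $\End_Q(V)$, extended by zero on $V'$, is contained in $\cE_Q$ and contains $e_1,\dots,e_r$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). Let $A$ be a direct summand of a direct sum of lattices. Project onto a finite partial sum containing the given subset, and then back onto $A$.

(ii). Let $\Gamma\subseteq A$ be a finite set of generators of $N$, let $\varphi\in\cE$ fix $\Gamma$, and let $\pi$ be a projection of $A_\fm$ onto $N$. Then $\pi\varphi$ is an idempotent with image $N$. Since $\varphi$ is finite, $s\pi\varphi(A)\subseteq R\Gamma$ for some $s\notin\fm$. So $\pi\varphi\in\cE_\fm$.

(iii). This is the usual argument for Litoff's theorem. As $A$ embeds in a free module, the space $A^*=Q\Hom_R(A,R)$ separates the points of $A_Q$. Moreover, $\cE_Q$ is the span of the maps $x\mapsto\lambda(x)v$ with $\lambda\in A^*$ and $v\in A_Q$. Indeed, these maps are in $\cE_Q$, and a non-zero scalar multiple of any finite endomorphism has its image in a finitely generated free submodule of $A$.

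Let $\Lambda_0\subseteq A^*$ be spanned by the finitely many $\lambda$ needed to express $e_1,\dots,e_r$. Choose a finite-dimensional subspace $V$ of dimension greater than $n$ that contains the corresponding vectors $v$, and such that restriction $\Lambda_0\to V^*$ is injective. Restriction $A^*\to V^*$ is onto, so $\Lambda_0$ lies in a subspace $\Lambda\subseteq A^*$ that maps isomorphically onto $V^*$. Take $V'=\bigcap_{\lambda\in\Lambda}\ker\lambda$.
\end{proof}

The following proof uses the deformation of elementary matrices that underlies strong approximation for $SL_n$, and it is in the spirit of Quillen patching \cite{Qui}.

\begin{Prop}\label{patching}
Let $R$ be a neat domain, let $\Gamma\subseteq A$ be finite, and let $n$ be smaller than the rank of $A$. Assume that, for each maximal ideal $\fm$, $\Gamma$ lies in a finitely generated direct summand of $A_\fm$ of rank $n$. Then $\Gamma$ lies in a finitely generated direct summand of $A$ of rank $n$.
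\end{Prop}

\begin{proof}
By Lemma~\ref{finite}(ii), for each $\fm$ there is an idempotent of rank $n$ in $\cE_Q$ that fixes $\Gamma$ and has a denominator outside $\fm$. These denominators generate the unit ideal. So there are idempotents $e_1,\dots,e_r\in\cE_Q$ of rank $n$ fixing $\Gamma$, and $s_1,\dots,s_r\in R$, such that
\[s_1+\dots+s_r=1\qquad\text{and}\qquad s_ie_i\in\cE .\]
Choose $V$ as in Lemma~\ref{finite}(iii), and regard the $e_i$ as endomorphisms of $V$. Fix a basis of $V$ whose first $l$ vectors form a basis of $U=Q\Gamma$.

For each $i$, there is $u_i\in GL(V)$ that fixes $U$ pointwise and carries the image and the kernel of $e_1$ onto those of $e_i$. Then $u_ie_1u_i^{-1}=e_i$. The kernels are non-zero, so we can arrange that $\det u_i=1$. In our basis $u_i=\left(\begin{smallmatrix}I_l&*\\0&g\end{smallmatrix}\right)$ with $\det g=1$. Hence $u_i$ is a product of elementary matrices $I+qE_{ab}$ with $q\in Q$, $a\ne b$ and $b>l$, each of which fixes $U$ pointwise.

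Let $u_i(X_i)$ be the result of replacing each $q$ by $qX_i$ in this product, where $X_1,\dots,X_r$ are indeterminates. Put
\[u(X)=u_1(X_1)\cdots u_r(X_r),\qquad e(X)=u(X)\,e_1\,u(X)^{-1}.\]
Then $e(X)$ is a polynomial with coefficients in $\End_Q(V)\subseteq\cE_Q$. Its value at any point of $Q^r$ is an idempotent of rank $n$ fixing $\Gamma$. Its value at the $i$-th unit vector is $e_i$.

Choose $0\ne d\in R$ such that all coefficients of $d\,e(X)$ lie in $\cE$. Take $c_1,\dots,c_r$ as in Lemma~\ref{partition}, and set $e=e(c_1,\dots,c_r)$.

Let $\fm$ be a maximal ideal. If $d\notin\fm$, then $e\in\cE_\fm$. If $d\in\fm$, then $(c_1,\dots,c_r)$ is congruent modulo $dR_\fm$ to the $i$-th unit vector, for some $i$ with $s_i\notin\fm$. So $e-e_i\in\cE_\fm$ and $e_i\in\cE_\fm$, and again $e\in\cE_\fm$. Therefore $e\in\cE$, and $e(A)$ is the required direct summand.
\end{proof}

Taking $\Gamma=\emptyset$ and $n=1$, and using Proposition~\ref{twogen}, we obtain by induction on the rank:

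\begin{Cor}
Let $R$ be a neat domain whose localizations at maximal ideals have the two-generator property. Then every lattice is isomorphic to a direct sum of ideals.
\end{Cor}

\section{The global case}\label{s:global}

We start with the obstruction that gives condition (2) of Theorem~\ref{C}. The idea of comparing ranks at two maximal ideals is due to P\v r\'\i hoda \cite{P3}, and it was extended to $h$-local domains in \cite[\S6]{AHP}. The version below applies to any domain.

\begin{Lemma}\label{parity}
Let $\fm_1,\fm_2$ be maximal ideals of $R$, and let $y_i\in\fm_i$ satisfy $y_1+y_2=1$. Assume that, for $i=1,2$, there is a lattice $L_i$ such that $y_iR^2\subseteq L_i\subseteq R^2$ and $(L_i)_{\fm_i}$ has local endomorphism ring. Then $R$ does not satisfy \emph{(Add)}.
\end{Lemma}

\begin{proof}
The module $L=L_1\cap L_2=y_2L_1+y_1L_2$ is a lattice. We have $L_{\fm_i}=(L_i)_{\fm_i}$ for $i=1,2$, and $(L_2)_{\fm_1}=R_{\fm_1}^2$. The matrix $t=y_2E_{11}$ is an endomorphism of $L_2$, and $t-t^2=y_1y_2E_{11}$ maps $L_2$ into $L$.

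Suppose that (Add) holds. Proposition~\ref{telescope} gives an idempotent $\varepsilon$ of $L_2\oplus L^k$ whose component $e$ on $L_2$ satisfies $et\equiv t$ and $te\equiv e$ modulo $[L]$. Let $A$ be the image of $\varepsilon$. Then $A_{\fm_2}$ is a direct summand of $L_{\fm_2}^{k+1}$, so it is a direct sum of copies of $L_{\fm_2}$. Hence $A$ has even rank.

Similarly, $A_{\fm_1}\cong R_{\fm_1}^a\oplus L_{\fm_1}^b$ for some $a,b\geq0$. To compute $a$, consider the additive functor
\[\Phi(P)=P/\{x\in P\mid\lambda(x)\in\fm_1R_{\fm_1}\text{ for all }\lambda\colon P\to R_{\fm_1}\}\]
on $R_{\fm_1}$-lattices. We have $\Phi(R_{\fm_1})=R/\fm_1$. Also $\Phi(L_{\fm_1})=0$, because $L_{\fm_1}$ has no non-zero free direct summand. So $a$ is the rank of $\Phi(\varepsilon)=\Phi(e)$. By the two congruences, $\Phi(e)$ has the same image as $\Phi(t)=E_{11}$. Thus $a=1$, and $A$ has odd rank $1+2b$, a contradiction.
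\end{proof}

\begin{Th}\label{global}
For a neat domain $R$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $\cF$ is closed under direct summands;
\item[(b)] $R$ satisfies \emph{(Add)};
\item[(c)] $R_\fm$ satisfies \emph{(KS)} for every maximal ideal $\fm$, and $R_\fm$ has the two-generator property for all maximal ideals $\fm$ with at most one exception.
\end{itemize}
\end{Th}

\begin{proof}
It is clear that (a) implies (b).

(b)$\Rightarrow$(c). Each $R_\fm$ satisfies (KS) by Propositions~\ref{unibranch}, \ref{localizes} and~\ref{LKS}.

If $R_\fm$ lacks the two-generator property, it has an ideal $(x_1,x_2,x_3)$ that needs three generators. Following Bass (see \cite{Bass} and \cite[\S6]{AHP}), consider the rank two lattice
\[R_\fm^3/\big(R_\fm^3\cap Q(x_1,x_2,x_3)\big).\]
If it decomposed, one of the two summands would be cyclic, hence free. This would give a linear relation among $x_1,x_2,x_3$ with a unit coefficient, which is impossible. So this lattice is indecomposable, and by (KS) its endomorphism ring is local.

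Suppose that this happens at two different maximal ideals $\fm_1$ and $\fm_2$. Then there are $0\ne d\in\fm_1\cap\fm_2$ and lattices $dR^2\subseteq L_i'\subseteq R^2$ such that $(L_i')_{\fm_i}$ has local endomorphism ring. Apply Lemma~\ref{partition} to a relation $s_1+s_2=1$ with $s_i\in\fm_i$, and put $y_1=c_1$ and $y_2=1-c_1$. Then $y_i\in dR_{\fm_i}$. So $L_i=L'_i+y_iR^2$ has the same localization at $\fm_i$ as $L_i'$. This contradicts Lemma~\ref{parity}.

(c)$\Rightarrow$(a). Let $A$ be a direct summand of a module in $\cF$. By Kaplansky's theorem we may assume that $A$ is countably generated. If $A$ has finite rank, then its identity map is finite by Lemma~\ref{finite}(i), so $A$ is a lattice.

Assume that the rank is infinite. It suffices to show that every finite subset $\Gamma$ lies in a finitely generated direct summand of $A$. Indeed, $A$ is then the union of an ascending sequence of such summands, each of which splits in the next, and so $A\in\cF$.

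By (KS), each $A_\fm$ is a direct sum of lattices. So Lemma~\ref{finite}(ii) gives, for each $\fm$, an idempotent of $\cE_\fm$ fixing $\Gamma$. Finitely many of these idempotents have denominators generating the unit ideal. Let $n_0$ be the largest of their ranks. Then, for every $\fm$, $\Gamma$ lies in a finitely generated direct summand $N(\fm)$ of $A_\fm$ of rank at most $n_0$.

Let $\fm_0$ be the exceptional maximal ideal, or any maximal ideal if there is no exception. Choose a finitely generated direct summand of $A_{\fm_0}$ that contains $\Gamma$ and has rank $n\ge n_0$. For $\fm\ne\fm_0$, a complement of $N(\fm)$ in $A_\fm$ is a direct sum of infinitely many lattices of rank one, by (KS) and Proposition~\ref{twogen}. So $N(\fm)$ can be enlarged to a finitely generated direct summand of rank exactly $n$. Proposition~\ref{patching} finishes the proof.
\end{proof}

\begin{Cor}\label{dimone}
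Let $R$ be a domain of Krull dimension $1$. Then $\cF$ is closed under direct summands if and only if $R$ satisfies \emph{(Add)}, if and only if $\overline{R_\fm}$ is local for every maximal ideal $\fm$ and at most one $R_\fm$ fails to have the two-generator property.
\end{Cor}

\begin{proof}
The domain $R$ is neat. By Theorem~\ref{localth} and Proposition~\ref{hensel}, $R_\fm$ satisfies (KS) if and only if $\overline{R_\fm}$ is local. Apply Theorem~\ref{global}.
\end{proof}

\section{The noetherian case}\label{s:noeth}

Noetherian domains of dimension greater than one need not be neat. However, each of the conditions under study forces them to be so.

\begin{Th}\label{noeth}
For a noetherian domain $R$, statements \emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem~\ref{global} are equivalent. They imply that at most one maximal ideal of $R$ has height greater than $1$, and that $R$ is $h$-local.
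\end{Th}

\begin{proof}
Let $\fm$ be a maximal ideal of height at least two, and let $0\ne y\in\fm$. There is $a\in\fm$ such that $y,a$ is part of a system of parameters of $R_\fm$. Parameters are analytically independent \cite[Theorem~14.5]{Mat}. That is, a homogeneous polynomial over $R_\fm$ vanishing at $(y,a)$ has all its coefficients in $\fm R_\fm$. In particular, $(y,a)^2R_\fm$ needs three generators. So (c) allows at most one such $\fm$.

Assume (b), and suppose that there are two such maximal ideals $\fm_1$ and $\fm_2$. Take $x_i\in\fm_i$ with $x_1+x_2=1$. The rings $\overline{R_{\fm_i}}$ are local by Proposition~\ref{unibranch}. By the first paragraph, Lemma~\ref{rigid} applies over $R_{\fm_i}$ with $y=x_i$ and $M=R_{\fm_i}^2$. After clearing denominators, it gives $R$-lattices $x_i^5R^2\subseteq L_i\subseteq R^2$ such that $(L_i)_{\fm_i}$ has local endomorphism ring. Since $1=y_1+y_2$ for some $y_i\in x_i^5R$, this contradicts Lemma~\ref{parity}.

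Thus each of (a), (b) and (c) implies that at most one maximal ideal has height greater than one. Then every non-zero prime lies in a unique maximal ideal. Also, every non-zero element lies in only finitely many maximal ideals, since those of height one are minimal over it. Hence the proper quotients of $R$ are finite products of local rings, and Theorem~\ref{global} applies.
\end{proof}

\section{Examples}\label{s:examples}

Our first example shows that, in higher dimension, (KS) does not follow from $\Rb$ being local.

\begin{Ex}
Let $R=\mathbb C[x,y,z]_{(x,y,z)}$, with maximal ideal $\fm$, and let $C$ be the normalization of $R/(z,\,y^2-x^2-x^3)$. Then $C$ is a domain with two maximal ideals, and it is minimally generated by two elements over $R$. Let $M\subseteq\fm R^2$ be the kernel of a surjection $R^2\to C$.

The modules $M$ and $R^2$ agree at all primes of height one, so $\End_R(M)\subseteq M_2(R)$. This gives a surjection $\End_R(M)\to\End_R(C)=C$ with kernel contained in $M_2(\fm)$. Hence $\End_R(M)$ has only trivial idempotents, but it is not local. By Theorem~\ref{localth}, $\cF$ is not closed under direct summands.
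\end{Ex}

The remaining two examples come from a single construction. Let $G$ be a lattice-ordered group of real functions that contains the constant function $1$, and let $k=\mathbb F_2(\xi)$ be a rational function field. The Krull--Jaffard--Kaplansky--Ohm construction \cite[\S III.5]{FS} gives a B\'ezout domain $B\supseteq k$ with group of divisibility $G$. Its field of fractions $K$ is that of the group algebra $k[G]$. Its localizations at primes are valuation rings, whose value groups are the totally ordered quotients of $G$. We write $v(b)\in G$ for the value of $b$, with $v(0)=\infty$, and we fix $d\in B$ with $v(d)=1$.

The field $K$ is a directed union of purely transcendental extensions of $k$, so $\xi$ is not a square in $K$. Let $\theta^2=\xi$, and set
\[T=B\oplus B\theta,\qquad R=B\oplus Bd\theta .\]
A finitely generated ideal of $R$ is a $B$-lattice of rank at most two, so it is free over $B$. Hence $R$ has the two-generator property. The square of every element of $\Rb$ lies in $B$, so $B$, $R$ and $\Rb$ have homeomorphic spectra. By Proposition~\ref{twogen}, every $R_\fm$ satisfies (KS). Thus $R$ always satisfies the conditions in Theorem~\ref{B}(c) and in Theorem~\ref{C}.

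\begin{Ex}
Let $G$ be the group of locally constant integer-valued functions on the Cantor set. Its non-zero totally ordered quotients are the evaluations at points. So $R$ has dimension one, and $d$ lies in infinitely many maximal ideals. The domain $R$ is neither noetherian, nor integrally closed, nor of finite character. By Theorem~\ref{B}, $\cF$ is closed under direct summands.
\end{Ex}

\begin{Ex}\label{counter}
\emph{Let $G$ be the group of continuous piecewise linear functions $[0,1]\to\mathbb R$. Then $R$ has Krull dimension $2$, and $\cF$ is not closed under direct summands.}
\end{Ex}

\begin{proof}
Let $\pi$ be the projection of $G$ onto a totally ordered quotient. For $c\in[0,1]$ we have $(x-c)^+\wedge(c-x)^+=0$, so $\pi$ kills one of these two functions. Hence it kills all functions vanishing on $[0,c]$, or all functions vanishing on $[c,1]$. Let $a$ be the supremum of the points $c$ of the second kind. Then $\pi$ kills all functions vanishing near $a$ on one fixed side. So $\pi$ factors through the lexicographically ordered quotient $\mathbb R^2$ of $G$ given by the value and a one-sided derivative at $a$. This group has rank two, and therefore $\dim R=\dim B=2$.

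Since $B$ is a B\'ezout domain, two elements are comaximal if and only if the infimum of their values is $0$. If $e\in B$ and $e(1-e)\in dB$, then the sets where $v(e)\ge1$ and where $v(1-e)\ge1$ are closed, disjoint, and cover $[0,1]$. One of them is empty, so $B/dB$ has only trivial idempotents. The same holds for $T/dT$, because squares of elements of $T$ lie in $B$ and $dT\cap B=dB$.

Put $a_n=1/(n+2)$ for $n\geq 0$. Choose $f_n,g_n\in G$ with $f_n\wedge g_n=0$, such that $f_n\ge1$ on $[0,a_{n+1}]$ and $g_n\ge1$ on $[a_n,1]$. Elements with values $f_n$ and $g_n$ are comaximal, so there is $t_n\in B$ with $v(t_n)\ge f_n$ and $v(1-t_n)\ge g_n$. Then $t_n(1-t_{n+1})\in dB$. On the other hand, $v(t_n)$ vanishes at $1$ and $v(1-t_n)$ vanishes at $0$. So neither $t_n$ nor $1-t_n$ lies in $dB$.

The conductor of $T$ into $R$ is $dT$. Therefore, in $\End_R(T)=T$, we have $[R]=dT$, and each $t_n-t_{n+1}t_n$ factors through $R$. If $R$ satisfied (Add), Proposition~\ref{telescope} would give an idempotent $e$ of $T/dT$ with $et_0=t_0$ and $t_je=e$ in $T/dT$ for some $j$. But $e=0$ gives $t_0\in dB$, and $e=1$ gives $1-t_j\in dB$. Both are impossible, so $R$ does not satisfy (Add).
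\end{proof}

\end{document}
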